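\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\Sb}{\mathbb{S}}
\newcommand*{\Gcal}{\mathcal{G}}
\newcommand*{\Tcal}{\mathcal{T}}
\newcommand*{\Ucal}{\mathcal{U}}
\newcommand*{\Wcal}{\mathcal{W}}
\newcommand*{\mf}{\mathfrak{m}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\iu}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\title[Galerkin approximations are generically conservative]{Galerkin approximations of the Camassa--Holm equation are generically conservative}
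\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Camassa--Holm equation, conservative solutions, wave breaking, energy-preserving numerical methods, semiclassical measures}
\subjclass[2020]{65M12, 65M60, 35Q53, 35D30}

\begin{document}

\begin{abstract}
The standard Galerkin method with smooth splines preserves the energy of the periodic Camassa--Holm equation. Stumpons show that constant energy does not make a weak solution conservative, so it is not clear what the method computes after wave breaking. We prove that, for splines of any degree $r\ge2$ on a fixed uniform mesh, it converges to the conservative solution for all times, for a dense $G_\delta$ set of initial data in $H^1$ which contains every multipeakon. It converges for all data in $H^1$ if these are first interpolated on a coarser grid, which can be chosen independently of the data. No viscosity, filter, or additional unknown is used. Finally, we show that the dense $G_\delta$ set is not all of $H^1$: near a cusp, a vanishing perturbation of the discrete data can produce a non-conservative limit.
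\end{abstract}

\maketitle

\section{Introduction}
The Camassa--Holm equation
\begin{equation}\label{eq:CH}
  u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\end{equation}
was proposed in \cite{CamHol1993} to describe waves in shallow water. We study it on the circle $\T=\R/L\Z$. Smooth solutions have constant energy $\int_\T(u^2+u_x^2)\dee x$, but their slope may become unbounded in finite time \cite{ConEsc1998}. This is known as wave breaking, and beyond it one works with weak solutions of
\begin{equation*}
  u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\tfrac12u_x^2 .
\end{equation*}
These are not unique. The conservative solutions of \cite{BreCon2007,BreFon2005,HolRay2008} are singled out by the local law
\begin{equation}\label{eq:claw}
  (u^2+u_x^2)_t+(u(u^2+u_x^2))_x=(u^3-2Pu)_x,
\end{equation}
in which $u_x^2$ is replaced by a measure at exceptional times, see \cite{BreCheZha2015}.

Galtung and Grunert \cite{GalGru2022} showed that the stumpons of Lenells \cite{Lenells2005} violate \eqref{eq:claw}, although their energy is constant. They also pointed out that numerical schemes are commonly called conservative when they only preserve the total energy. This leads to the question studied here: Does an energy-preserving scheme on a fixed mesh compute the conservative solution after wave breaking?

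The published convergence results known to us do not answer it. Those which reach conservative solutions beyond wave breaking concern methods that follow the characteristics and carry the energy as a separate unknown \cite{CohRay2012,GalRay2021,HolRay2008MP}. On a fixed mesh, convergence has been proved for smooth solutions \cite{AntDouMit2019,KalRay2006,XuShu2008} and for data with nonnegative momentum, which do not break \cite{HolRay2006}. For general data it has been proved for an upwind scheme, whose limits dissipate energy \cite{CocKarRis2008}. Invariant-preserving schemes have also been studied experimentally, see \cite{GalGru2021,LiuPen2016}. Such schemes are dispersive, so the question is a discrete relative of the zero-dispersion problem of Hunter and Zheng \cite{HunZhe1995}.

We consider the standard semidiscrete Galerkin method with smooth splines, for which Antonopoulos, Dougalis, and Mitsotakis \cite{AntDouMit2019} proved optimal error estimates as long as the solution is smooth. Our main result, Theorem \ref{thm:main}, is that this method converges to the conservative solution, globally in time and for every consistent discretization of the data, on a dense $G_\delta$ subset of $H^1(\T)$. The subset contains all multipeakons, whatever collisions they undergo. Theorem \ref{thm:all} then provides a single linear discretization of the initial data with which the method converges for \emph{all} data in $H^1(\T)$. In the other direction, Theorem \ref{thm:fail} shows that the $G_\delta$ set is a proper subset. For arbitrary data, Theorem \ref{thm:crit} gives a necessary and sufficient condition for convergence in terms of the computed solution, and it implies that stumpons never arise as limits.

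The difficulty is that wave breaking may transfer energy to oscillations on the scale of the mesh, which travel with a numerical group velocity different from $u$. We derive a kinetic equation for these oscillations, assuming nothing beyond the energy bound. It implies that, a time $t$ after a collision, the unresolved energy is confined to intervals of length $O(t^2)$. Energy confined this tightly must return to the wave profile.

Several tools are taken from elsewhere: semiclassical measures \cite{GMMP1997,Macia2004}, normal forms \cite{Shatah1985}, the renormalization of the slope by Xin and Zhang \cite{XinZha2000}, the difference quotients along characteristics of Dafermos \cite{Dafermos2011}, and the energy coordinate of \cite{BreCheZha2015}. The ray invariant in Section \ref{s:osc} is analogous to the one used by El \cite{El2005} for dispersive shock waves.

The paper is arranged as follows. Section \ref{s:method} describes the method and its limits, which we call relaxed solutions. Section \ref{s:relax} determines when such a limit is conservative, and Section \ref{s:osc} derives the kinetic equation. The convergence theorems are proved in Section \ref{s:conv}, while Section \ref{s:fail} contains the counterexample.

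\section{The Galerkin method and its limits}\label{s:method}

\subsection{The method}
Fix an integer $r\ge2$. For $h=L/N$ and $x_j=jh$, let $S_h$ consist of the functions in $C^{r-1}(\T)$ which are polynomials of degree at most $r$ on each $[x_j,x_{j+1}]$. Let $V_h$ be the corresponding space of degree $r-1$. We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(\T)$. The $H^1$-orthogonal projection onto $S_h$ is denoted by $R_h$, and the $L^2$-orthogonal projection onto $V_h$ by $\Pi_h$. By the usual approximation and inverse inequalities, $R_h$ is bounded on $H^2$ uniformly in $h$, and for smooth $\phi$ we have $R_h\phi\to\phi$ in $H^2$ and $\Pi_h\phi\to\phi$ in $H^1$.

The method, cf.\ \cite[Section 3]{AntDouMit2019}, determines $u^h(t)\in S_h$ from $u^h(0)$ through
\begin{equation}\label{eq:G}
  (u^h_t,\phi)_{H^1}+3(u^hu^h_x,\phi)+\bigl(u^hu^h_{xx}+\tfrac12(u^h_x)^2,\phi_x\bigr)=0\qquad\text{for all }\phi\in S_h.
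\end{equation}
The choices $\phi=1$ and $\phi=u^h$ show that the mean and the $H^1$-norm are constant, so $u^h$ is global. Because of the symmetry $(t,u)\mapsto(-t,-u)$ it suffices to treat $t\ge0$. Throughout, $h$ runs through a sequence tending to zero, along which $\norm{u^h}_{H^1}$ is bounded.

Put $v^h=u^h_x\in V_h$, and define a skew-symmetric operator on $V_h$ by $A(u)z=\Pi_h(uz_x+\frac12u_xz)$.

\begin{prp}\label{prp:form}
  We have $\norm{u^h_t}\le C$ and
  \begin{equation}\label{eq:v}
    v^h_t+A(u^h)v^h=b^h,\qquad\text{where } b^h=\Pi_h\Psi^h \text{ and } \norm{\Psi^h}_{H^1}\le C.
  \end{equation}
\end{prp}
\begin{proof}
  For $\phi\in H^2$, an integration by parts in \eqref{eq:G} gives
  \begin{equation}\label{eq:Gweak}
    (u^h_t,\phi-\phi_{xx})=-3(u^hv^h,R_h\phi)+(u^hv^h,(R_h\phi)_{xx})+\tfrac12((v^h)^2,(R_h\phi)_x).
  \end{equation}
  The right-hand side is bounded by $C\norm\phi_{H^2}$, which proves the first claim. Let $\Psi^h$ be the primitive of $u^h_t+3u^hv^h$ that has the same mean as $A(u^h)v^h$. Then $v^h_t+A(u^h)v^h-\Psi^h$ is orthogonal to the constants and, by \eqref{eq:G}, to $\phi_x$ for all $\phi\in S_h$. These functions span $V_h$.
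\end{proof}

\subsection{The lattice form}
Let $\psi$ be the orthonormalized B-spline of degree $r-1$ with integer knots, see \cite[Section 5.4]{Daubechies1992}. Its integer translates are orthonormal and sum to one, $\int\psi=1$, both $\psi$ and $\psi'$ decay exponentially, and
\begin{equation*}
  \abs{\hat\psi(k)}^2=\frac{k^{-2r}}{\varsigma_{2r}(k)},\qquad\text{where }\varsigma_p(\theta)=\sum_{n\in\Z}(\theta+2\pi n)^{-p}.
\end{equation*}
We identify $z=\sum_{j\in\Z}z_j\psi(x/h-j)\in V_h$ with the $N$-periodic sequence $(z_j)$. From now on sums over $j$ run over one period, so that $\norm z^2=h\sum_jz_j^2$. We write $v_j$ and $b_j$ for the coefficients of $v^h$ and $b^h$, whereas $u_j=u^h(x_j)$. Note that
\begin{equation}\label{eq:sizes}
  \abs{v_j}\le Ch^{-1/2},\qquad \abs{u_j}+\abs{b_j}\le C,\qquad \abs{u_{j+n}-u_j}+\abs{b_{j+n}-b_j}\le C\abs{nh}^{1/2}.
\end{equation}
The symbol of an operator $(Kz)_j=\sum_nK_nz_{j+n}$ is $K(\theta)=\sum_nK_n\e^{\iu n\theta}$, where $\theta\in\Sb=\R/2\pi\Z$.

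Integrating $v^h$, we find $u_{j+n}-u_j=h(I_nv)_j$, where $I_1$ has an analytic symbol with $I_1(0)=1$, and
\begin{equation}\label{eq:In}
  I_n(\theta)=-\iu(\e^{\iu n\theta}-1)p(\theta),\qquad p(\theta)=\frac{\iu I_1(\theta)}{\e^{\iu\theta}-1}=\frac1\theta+O(1).
\end{equation}
Similarly, inserting $u^h(x)=u_j+\int_{x_j}^xv^h$ in the definition of $A$ gives
\begin{equation}\label{eq:A}
  (A(u^h)z)_j=\frac{u_j}{h}(Dz)_j+\sum_{m,n}c_{mn}v_{j+m}z_{j+n},
\end{equation}
with the exponentially decaying coefficients $D_n=\int\psi'(s-n)\psi(s)\dee s$ and
\begin{equation*}
  c_{mn}=\int\Bigl(\psi'(s-n)\int_0^s\psi(s'-m)\dee s'+\tfrac12\psi(s-m)\psi(s-n)\Bigr)\psi(s)\dee s.
\end{equation*}
By Poisson summation, $D$ has the symbol $\iu\omega(\theta)$, where $\omega=\varsigma_{2r-1}/\varsigma_{2r}$ is odd and analytic on $\Sb$. This is the numerical dispersion relation. Furthermore, $\sum_nc_{mn}=\frac12\delta_{m0}$, and an integration by parts gives $\sum_m(c_{mn}+c_{m,-n})=nD_n$. For $c(\theta_1,\theta_2)=\sum c_{mn}\e^{\iu(m\theta_1+n\theta_2)}$ this means
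\begin{equation}\label{eq:c}
  c(\theta,0)=\tfrac12,\qquad c(0,\theta)+c(0,-\theta)=\omega'(\theta).
\end{equation}

\begin{prp}\label{prp:omega}
  We have $\omega'(0)=1$ and $\omega'(\pi)=1-2r$, while $\omega>0$ and $1-2r<\omega'<1$ on $(0,\pi)$. If $\theta_1,\theta_2,\theta_3\in\Sb\setminus\{0\}$ have sum zero, then $\omega(\theta_1)+\omega(\theta_2)+\omega(\theta_3)\ne0$.
\end{prp}
\begin{proof}
  With $z_\pm=\theta/(2\pi n\pm\theta)$ we have $\theta^p\varsigma_p=1+\sum_{n\ge1}(z_+^p+(-1)^pz_-^p)$. On $(0,\pi]$ we have $z_->z_+>0$ and $z_-'>z_+'>0$. Thus $\theta^p\varsigma_p$ increases for even $p$, while for odd $p$ it decreases strictly from $1$ to its value $0$ at $\pi$. It follows that $\omega/\theta$ decreases strictly from $1$ to $0$, and so $\omega'\le\omega/\theta<1$. The remaining claims about $\omega'$ follow from $\omega'=1-2r+2r\varsigma_{2r-1}\varsigma_{2r+1}/\varsigma_{2r}^2$.

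  For the last claim we may assume $\theta_1,\theta_2\in(0,\pi]$. Then $\omega(\theta_1)+\omega(\theta_2)>\omega(\theta_1+\theta_2)$. If $\theta_1+\theta_2\le\pi$, this holds since $\omega/\theta$ decreases, and otherwise the right-hand side is negative.
\end{proof}

\subsection{Relaxed solutions}
The limits of the method belong to the following class.

\begin{dfn}
  A \emph{relaxed solution} on $[0,T]$ consists of a continuous function $u\in L^\infty(0,T;H^1)$, a weakly continuous family of measures $\mu(t)$ on $\T$, and a measurable family of measures $\gamma(t)$, such that
  \begin{equation*}
    \nu\coloneqq\mu-u_x^2\dee x\ge0,\qquad 0\le\gamma\le2r\nu,
  \end{equation*}
  and, with $P-P_{xx}=u^2+\frac12\mu$ and $b=u^2-P$,
  \begin{subequations}\label{eq:R}
    \begin{align}
      u_t+uu_x+P_x&=0,\label{eq:Ru}\\
      \mu_t+(u\mu-u\gamma)_x&=2bu_x\label{eq:Rmu}
    \end{align}
  \end{subequations}
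  in the sense of distributions. We call $\nu$ the \emph{energy defect}.
\end{dfn}

The energy measure $e=u^2\dee x+\mu$ then satisfies
\begin{equation}\label{eq:e}
  e_t+(ue-u\gamma)_x=(u^3-2Pu)_x.
\end{equation}
In particular $e(t)(\T)$ is constant, and it bounds $u$, $P$, and $P_x$ in $L^\infty$ as well as $u_t$ in $L^2$. Comparing with \eqref{eq:claw}, we see that $u\gamma$ is the error in the energy flux.

To identify $\gamma$, let $\sigma(t,x,\theta)=\sum_n\sigma_n(t,x)\e^{\iu n\theta}$ be smooth, real, and even in $\theta$, and put
\begin{equation*}
  \langle\sigma\rangle^h(t)=h\sum_{j,n}\sigma_n(t,x_j)v_jv_{j+n}.
\end{equation*}
If $\sigma>0$, this differs by $O(h)$ from $h\sum_j(\sum_n(\sqrt\sigma)_n(t,x_j)v_{j+n})^2$. Hence, as in \cite{GMMP1997,Macia2004}, there are a subsequence and nonnegative measures $\mf_t$ on $\T\times\Sb$, even in $\theta$, such that $\langle\sigma\rangle^h\to\int\sigma\dee\mf_t$ weakly-$*$ in $L^\infty(0,T)$. In the same way, the initial data define a measure $\mf^{\mathrm{in}}$.

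\begin{prp}\label{prp:limit}
  Along a subsequence, $u^h\to u$ uniformly on $[0,T]\times\T$, and $(v^h)^2\dee x\rightharpoonup\mu$ and $u^h_t\rightharpoonup-uu_x-P_x$ at every time. The limit is a relaxed solution with
  \begin{equation}\label{eq:gamma}
    \gamma(t)=\int_\Sb(1-\omega'(\theta))\,\mf_t(\cdot,\dee\theta).
  \end{equation}
  For almost all $t$, the measure $\mf_t-u_x^2\dee x\otimes\delta_0$ is nonnegative, and its marginal on $\T$ is $\nu(t)$.
\end{prp}
\begin{proof}
  Uniform convergence follows from Proposition \ref{prp:form} and the Arzel\`a--Ascoli theorem. Let $\phi$ be smooth and $\phi_j=\phi(x_j)$. Then $h\sum_j\phi_jv_j^2=\int\phi(v^h)^2\dee x+O(h)$. Since $A$ is skew-symmetric, \eqref{eq:v}, \eqref{eq:sizes}, and \eqref{eq:A} give
  \begin{equation}\label{eq:locen}
    \begin{aligned}
    \frac{\dee}{\dee t}h\sum_j\phi_jv_j^2&=h\sum_{j,n}(\phi_{j+n}-\phi_j)A_{j,j+n}v_jv_{j+n}+2h\sum_j\phi_jb_jv_j\\
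    &=h\sum_{j,n}\phi'(x_j)u_j\,nD_nv_jv_{j+n}+2(\phi b^h,v^h)+O(h^{1/2}).
    \end{aligned}
  \end{equation}
  This is bounded, so we may assume $(v^h)^2\dee x\rightharpoonup\mu(t)$ for every $t$, with $\mu$ weakly continuous. Passing to the limit in \eqref{eq:Gweak} at a fixed time gives the claim about $u^h_t$, and thereby \eqref{eq:Ru}. Testing \eqref{eq:v} with $\Pi_h\phi$ now shows that $b^h(t)\rightharpoonup b(t)$, and the convergence is strong in $L^2$ by the bound on $\Psi^h$. As $nD_n$ has the symbol $\omega'$, the limit of \eqref{eq:locen} is \eqref{eq:Rmu}.

  Finally, split $v^h=\Pi_hu_x+(v^h-\Pi_hu_x)$. The first part converges strongly and contributes $u_x^2\dee x\otimes\delta_0$ to $\mf_t$. The second tends weakly to zero, so the cross terms vanish. This proves the last claim, and $0\le\gamma\le2r\nu$ follows from Proposition \ref{prp:omega}.
\end{proof}

\section{Conservative and non-conservative relaxed solutions}\label{s:relax}
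We use two known results. First, by \cite{HolRay2008}, each $u_0\in H^1(\T)$ gives rise to a global relaxed solution with $u(0)=u_0$, $\nu(0)=0$, $\gamma=0$, and $\nu(t)=0$ for almost all $t$. This is the \emph{conservative solution}. Second, call a continuous function a \emph{multipeakon} if it satisfies $u=u_{xx}$ outside a finite set. If $u_0$ is a multipeakon, then at every time the conservative solution is a multipeakon, and $\nu(t)$ is a finite sum of point masses, located where peaks collide. See \cite{HolRay2007MP}, and \cite[Section 2.2]{GalGru2021} for the periodic case.

\subsection{Characteristics}
A characteristic of a relaxed solution is any solution of $y'=u(t,y)$. There is at least one through each point, and the minimum of two characteristics is again one. We write $f^\delta$ for the convolution in $x$ with $\delta^{-1}\chi(x/\delta)$, where $\chi\in C_c^\infty(-1,1)$ is nonnegative with integral one. The kernel may be one-sided. By \eqref{eq:Ru} and the Cauchy--Schwarz inequality,
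\begin{equation}\label{eq:moll}
  \abs{u^\delta_t+uu^\delta_x+P^\delta_x}(t,x)=\abs{uu_x^\delta-(uu_x)^\delta}(t,x)\le C\int_{x-\delta}^{x+\delta}u_x^2(t,z)\dee z.
\end{equation}
The right-hand side is bounded, and for each $t$ it tends to zero uniformly in $x$.

\begin{prp}\label{prp:char}
  Every characteristic satisfies $y''=-P_x(t,y-)=-P_x(t,y+)$ for almost all $t$. As long as two characteristics satisfy $y_1<y_2$, the quotient $q=(y_2'-y_1')/(y_2-y_1)$ obeys
  \begin{equation}\label{eq:ric}
    q'\ge-\tfrac12q^2-C.
  \end{equation}
  If $u_x(t_0)$ is bounded from below, then so is $u_x$ on some interval $[t_0,t_1]$ with $t_1>t_0$.
\end{prp}
\begin{proof}
  For the first claim, integrate \eqref{eq:moll} along $y$ with a kernel supported on either side of the origin. For $\ell=y_2-y_1$ we obtain
  \begin{equation*}
    \ell''=\tfrac12\mu((y_1,y_2))+\int_{y_1}^{y_2}b\dee x\ge\frac{(\ell')^2}{2\ell}-C\ell,
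  \end{equation*}
  which is \eqref{eq:ric}. For the last claim, follow characteristics backward from two given points. If they stay apart until $t_0$, we integrate \eqref{eq:ric} from $t_0$. Otherwise $q=(\log\ell)'$ is positive at some time after they last meet, and we integrate from there.
\end{proof}

\subsection{The energy defect}
The next result adapts the renormalization argument of \cite{XinZha2000}.

\begin{prp}\label{prp:ren}
  Let $v=u_x$, let $S\in C^1(\R)$ have a bounded derivative, and let $\phi(t,x)$ be of class $C^1$. For all $t_1<t_2$,
  \begin{equation}\label{eq:ren}
    \begin{aligned}
    \Bigl[\int\phi S(v)\dee x\Bigr]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int\Bigl((\phi_t+u\phi_x)S(v)+\phi\bigl(vS(v)-\tfrac12v^2S'(v)+bS'(v)\bigr)\Bigr)\dee x\dee t\\
    &\quad+\lim_{\delta\to0}\frac12\int_{t_1}^{t_2}\!\!\int\phi S'(v^\delta)\nu^\delta\dee x\dee t.
    \end{aligned}
  \end{equation}
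  If $\phi\ge0$, $K\ge0$, and $v\ge-K$ where $\phi>0$, then
  \begin{equation}\label{eq:nu}
    \Bigl[\int\phi\dee\nu\Bigr]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Bigl(\int(\phi_t+u\phi_x+K\phi)\dee\nu-\int u\phi_x\dee\gamma\Bigr)\dee t.
  \end{equation}
\end{prp}
\begin{proof}
  Differentiating \eqref{eq:Ru} gives $v_t+(uv)_x-\frac12v^2=b+\frac12\nu$. By the commutator lemma of \cite{DiPLio1989},
  \begin{equation*}
    v^\delta_t+uv^\delta_x=-\tfrac12v^2+b+\tfrac12\nu^\delta+o(1)\qquad\text{in }L^1([0,T]\times\T).
  \end{equation*}
  Multiply by $\phi S'(v^\delta)$ and integrate. Since $v^\delta$ is continuous in time and $v^\delta(t)\to v(t)$ in $L^2$ for every $t$, we obtain \eqref{eq:ren}.

  Let $S_R(v)=v^2$ on $[-K,R]$, extended linearly to a $C^1$ function. Then $S_R'\ge-2K$, and $vS_R-\frac12v^2S_R'=Rv(v-R)_+\ge0$ for $v\ge-K$. We subtract \eqref{eq:ren} with $S=S_R$ from the weak form of \eqref{eq:Rmu} and let $R\to\infty$. This gives \eqref{eq:nu}.
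\end{proof}

\subsection{A criterion for convergence}
We need a version of the uniqueness theorem of \cite{BreCheZha2015} which is periodic and does not assume $\nu=0$.

\begin{prp}\label{prp:uniq}
  A relaxed solution with $\gamma=0$ is determined by $u(0)$ and $\mu(0)$.
\end{prp}
\begin{proof}
  Test \eqref{eq:e} with $u^\delta$ and use \eqref{eq:moll}. It follows that the limit of $\iint P^\delta_x\dee e\dee t$ does not depend on the kernel. Now $P_x$ jumps by $-\frac12\mu(\{x\})$ at $x$. Comparing two one-sided kernels, we conclude that $\mu(t)$ has no atoms for almost all $t$.

  Lift the solution to $\R$. By \eqref{eq:e} there is a function $\beta$ with
  \begin{equation*}
    \beta_x=1+e,\qquad\beta_t+u\beta_x=G\coloneqq u+u^3-2Pu,
  \end{equation*}
  which we normalize by $\beta(0,0-)=0$. Let $y(t,\cdot)$ be the generalized inverse of $\beta(t,\cdot)$, and let $U(t,\xi)=u(t,y(t,\xi))$. Both are $1$-Lipschitz in $\xi$, and they determine $u$ and $\mu$.

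  Let $\Phi'=\phi\in C_c^\infty(\R)$. Since $u$ is uniformly continuous, $u\beta_x^\delta-(u\beta_x)^\delta\to0$ in $L^1_{\mathrm{loc}}$, and therefore $\Phi(\beta)_t+u\Phi(\beta)_x=\phi(\beta)G$. Thus the measure $\varpi=\Phi(\beta)_x=y_\#(\phi\dee\xi)$ satisfies $\varpi_t+(u\varpi)_x=(\phi(\beta)G)_x$. Testing with $x$ and with $u^\delta$ yields
  \begin{equation}\label{eq:lag}
    y_t+\bar Gy_\xi=U,\qquad U_t+\bar GU_\xi=-\bar Q,\qquad \bar G=U+U^3-2\bar PU.
  \end{equation}
  Here $\bar P=P\circ y$ and $\bar Q=P_x\circ y$ are given, for almost all $t$, by
  \begin{equation*}
    \begin{pmatrix}\bar P\\\bar Q\end{pmatrix}(\xi)=\frac14\int_\R\begin{pmatrix}1\\-\sgn(\xi-\eta)\end{pmatrix}\e^{-\sgn(\xi-\eta)(y(\xi)-y(\eta))}\bigl((U^2-1)y_\eta+1\bigr)(\eta)\dee\eta.
  \end{equation*}
  Given a second solution with the same data, put $d(t)=\norm{y-\tilde y}_{L^\infty}+\norm{U-\tilde U}_{L^\infty}$. After integrating the term with $(y-\tilde y)_\eta$ by parts, we see that the differences of $\bar P$, $\bar Q$, and $\bar G$ are at most $Cd$. By \eqref{eq:lag}, the same holds for $\partial_t+\bar G\partial_\xi$ applied to the Lipschitz functions $y-\tilde y$ and $U-\tilde U$. As $\bar G$ is Lipschitz in $\xi$, we may integrate along its flow, and Gronwall's inequality gives $d=0$.
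\end{proof}

Limits of relaxed solutions with $\gamma=0$ and bounded energy are again such solutions. Hence Proposition \ref{prp:uniq} also shows that the conservative solution depends continuously on $u_0$, as a map from $H^1$ to $C([-T,T]\times\T)$.

\begin{thm}\label{thm:crit}
  Let $u^h(0)\to u_0$ in $H^1$, and let $(u,\mu)$ be the conservative solution. The following are equivalent:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item $u^h\to u$ uniformly on $[0,T]\times\T$;
    \item $u^h$ converges in $L^2(0,T;H^1)$;
    \item $\int_0^T\norm{u^h_x(t,\cdot+h)-u^h_x(t,\cdot)}^2\dee t\to0$.
  \end{enumerate}
  In this case $(u^h_x)^2\dee x\rightharpoonup\mu(t)$ for every $t\in[0,T]$, and $u^h(t)\to u(t)$ in $H^1$ whenever $\nu(t)=0$.
\end{thm}
\begin{proof}
  If $\nu(t)=0$, then $\norm{u^h(t)}_{H^1}\to\norm{u_0}_{H^1}=\norm{u(t)}_{H^1}$. So (i) implies strong convergence at such times, and hence (ii). Clearly (ii) implies (iii). The integrand in (iii) equals $\langle2-2\cos\theta\rangle^h$. Thus (iii) forces every limit $\mf_t$ to be concentrated on $\theta=0$, which gives $\gamma=0$. Proposition \ref{prp:uniq} now yields (i) and the convergence of the measures.
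\end{proof}

\begin{rem}
  If a limit of the method has the energy $\norm{u_0}_{H^1}^2$ at almost all times, then (ii) holds, so the limit is conservative. By \cite[Theorem 3.1]{GalGru2022}, the method therefore never converges to a traveling stumpon from data converging in $H^1$.
\end{rem}

\section{Oscillations on the scale of the mesh}\label{s:osc}
Fix a limit as in Proposition \ref{prp:limit}. Formally, a wave packet with frequency $\theta$ and energy $E$ obeys $x'=u\omega'(\theta)$, $\theta'=-u_x\omega(\theta)$, and $E'=-u_xE$. The last two equations make no sense for measures when $u_x$ is only in $L^2$. We therefore use weights $W(t,x,U,\theta)$, evaluated at $U=u(t,x)$, for which $u_x$ drops out of the derivative of $WE$. This happens when
\begin{equation}\label{eq:W}
  U(1-\omega'(\theta))W_U+\omega(\theta)W_\theta+W=0.
\end{equation}

\begin{prp}\label{prp:kin}
  There is a bounded function $a(t,x,\theta)$, defined $\mf_t\dee t$-almost everywhere on $\{u\ne0\}$ and satisfying
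  \begin{equation}\label{eq:a}
    \abs{a(t,x,\theta)+P_x(t,x-)}\le C\mu(t)(\{x\}),
  \end{equation}
  with the following property. Let $W$ be smooth, real, and even in $\theta$, and let it vanish near $\theta=0$, near $U=0$, and near $t=T$. If \eqref{eq:W} holds for all $(t,x,U)$ near the graph of $u$, then
  \begin{equation}\label{eq:kin}
    \int_0^T\!\!\int\bigl(W_t+u\omega'W_x+aW_U\bigr)\dee\mf_t\dee t+\int W|_{t=0}\dee\mf^{\mathrm{in}}=0,
  \end{equation}
  where $W$ and its partial derivatives are evaluated at $U=u(t,x)$.
\end{prp}

For the proof we need to know that, where $u\neq0$, energy cannot stay in a single cell.

\begin{prp}\label{prp:disp}
  For $c>0$, the function $\vartheta^h(t)=h\max\{v_j^2(t):\abs{u_j(t)}\ge c\}$, with $\max\emptyset=0$, tends to zero in $L^1(0,T)$.
\end{prp}
\begin{proof}
  Since $\vartheta^h$ is bounded, it suffices to fix $\delta>0$ and show that the measure of $B^h=\{t:\vartheta^h(t)\ge\delta^2\}$ tends to zero. Let $\Ucal(t,s)$ be the orthogonal propagator of $z_t+A(u^h)z=0$. Let $(\mathsf e_j)$ be the orthonormal basis of $V_h$ with $(z,\mathsf e_j)=h^{1/2}z_j$. Fix an integer $M>8\delta^{-2}\sup\norm{v^h}^2$ and numbers $R>R_0$.

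  Suppose that an interval of length $Rh$ contains times $t_1,\dots,t_M\in B^h$ with mutual distances at least $R_0h$. Let $j_k$ attain the maximum at $t_k$, and put $g_k=\Ucal(t_1,t_k)\mathsf e_{j_k}$. By \eqref{eq:v}, $\abs{(v^h(t_1),g_k)}\ge\delta/2$ for small $h$.

  Put $U=u_{j_k}(t_k)$. For $\abs\tau\le R$, the vector $\e^{-\tau UD}\mathsf e_{j_k}$ decays exponentially away from $j_k$. By \eqref{eq:A}, the equicontinuity of $u^h$, and Duhamel's formula, it differs by $o(1)$ from $\Ucal(t_k+h\tau,t_k)\mathsf e_{j_k}$, uniformly in $t_k$ and $j_k$. For $l\ne k$ we get
  \begin{equation*}
    \abs{(g_k,g_l)}\le\sup_{n\in\Z,\ \abs s\ge cR_0}\Bigl|\frac1{2\pi}\int_\Sb\e^{\iu(n\theta-s\omega(\theta))}\dee\theta\Bigr|+o(1).
  \end{equation*}
  As $\omega''$ has finitely many zeros, van der Corput's lemma makes this smaller than $1/M$ if $R_0$ is large, independently of $R$. The Gram matrix of the $g_k$ then has norm at most $2$, so $M\delta^2/4\le2\norm{v^h(t_1)}^2$. This contradicts the choice of $M$.

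  Hence, for small $h$, the set $B^h$ has measure at most $2MR_0h$ in each interval of length $Rh$. Since $R$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:kin}]
  Choose $c>0$ such that $W=0$ for $\abs U\le2c$. We call a term negligible if it is $O(h^{1/2}+\vartheta^h)$, and write $\simeq$ for equality up to such terms. All kernels below decay faster than any power. Thus, by \eqref{eq:sizes}, a sum $h^2\sum_j$ over $\abs{u_j}\ge2c$ of terms of degree at most four in the $v_{j+n}$ is negligible.

  \textit{(i) The acceleration.} Let $J$ be the operator with the analytic symbol $\omega p$, and put
  \begin{equation*}
    a_j=u_j'+u_j(Jv)_j.
  \end{equation*}
  By \eqref{eq:In}, $(I_1Dv)_j=(Jv)_{j+1}-(Jv)_j$. We insert \eqref{eq:v} and \eqref{eq:A} in $u'_{j+1}-u'_j=h(I_1v')_j$ and use $u_{j+n}-u_j=h(I_nv)_j$ to move the factor $u$. This gives
  \begin{equation}\label{eq:aj}
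    \abs{a_{j+1}-a_j}\le Ch\Bigl(1+\sum_n\e^{-\abs n/C}v_{j+n}^2\Bigr).
  \end{equation}
  By Proposition \ref{prp:limit}, $h\sum_j\phi(x_j)a_j\to-\int\phi P_x\dee x$ for smooth $\phi$, boundedly and for each $t$. Hence $\abs{a_j}\le C$. Moreover, let $I$ be a closed interval in the interior of a closed interval $I'$, and let $\alpha_I(t)$ be the mean of $-P_x$ over $I$. For each $t$ we then have
  \begin{equation}\label{eq:aI}
    \max_{x_j\in I}\abs{a_j-\alpha_I(t)}\le C\bigl(\abs{I'}+\mu(t)(I')\bigr)+o(1).
  \end{equation}

  Where $\abs{u_j}\ge2c$, the increments \eqref{eq:aj} are negligible. The square root argument which gave $\mf_t\ge0$ therefore still applies if a nonnegative factor $g(t)\pm a_j$ is inserted in $\langle\sigma\rangle^h$. Taking $g$ constant, we find that along a subsequence
  \begin{equation}\label{eq:alim}
    h\sum_{j,n}a_j\sigma_n(t,x_j)v_jv_{j+n}\rightharpoonup\int a\sigma\dee\mf_t
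  \end{equation}
  for some bounded $a$ and all $\sigma$ supported in $\{u\ne0\}$. In the same way $a$ inherits \eqref{eq:aI}. Shrinking $I$ and $I'$ through intervals with rational endpoints gives \eqref{eq:a}.

  \textit{(ii) The cubic terms.} Let $W_n$ be the Fourier coefficients of $W$ in $\theta$, and put
  \begin{equation*}
    \Wcal(t)=h\sum_{j,n}W_n(t,x_j,u_j)v_jv_{j+n}.
  \end{equation*}
  To a cubic sum $h\sum_{j,k,l,n}Q_{kln}(t,x_j,u_j)v_{j+k}v_{j+l}v_{j+n}$ we associate the symbol
  \begin{equation*}
    Q=\sum_{k,l,n}Q_{kln}\e^{\iu(k\theta_1+l\theta_2+n\theta_3)}\qquad\text{on the torus }\theta_1+\theta_2+\theta_3=0.
  \end{equation*}
  Moving the point $(x_j,u_j)$ at which the coefficient is evaluated produces a negligible error. Hence, up to negligible terms, the sum depends only on the symmetrization of $Q$ in $\theta_1,\theta_2,\theta_3$. We denote the sum by $\Tcal[Q]$. We abbreviate $\omega_i=\omega(\theta_i)$, $p_i=p(\theta_i)$, $W^{(i)}=W(t,x,U,\theta_i)$, and $\Omega=\omega_1+\omega_2+\omega_3$.

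  Now differentiate $\Wcal$, using \eqref{eq:v} and \eqref{eq:A}. The terms containing $b^h$ are negligible by \eqref{eq:sizes}, because $\sum_nW_n=0$. The terms containing $c_{mn}$ have the symbol $-2W^{(3)}c(\theta_1,\theta_2)$. Differentiating the coefficient gives the quadratic terms with $W_t$ and $a_jW_U$, and a cubic term with symbol $-UW^{(3)}_U\omega_1p_1$. With $F_n(j)=u_jW_n(t,x_j,u_j)$, what remains is
  \begin{equation}\label{eq:rest}
    -\sum_{j,n}F_n(j)\bigl((Dv)_jv_{j+n}+v_j(Dv)_{j+n}\bigr)-h\sum_{j,n}W_n(t,x_j,u_j)(I_nv)_jv_j(Dv)_{j+n}.
  \end{equation}
  By \eqref{eq:In}, the second term has the symbol $-(W^{(2)}-W^{(3)})p_1\omega_3$.

  In the first term, write $\iu(\omega_2+\omega_3)=(\e^{\iu(\theta_2+\theta_3)}-1)\beta(\theta_2,\theta_3)$. Here $\beta$ is analytic and $\beta(-\theta,\theta)=\omega'(\theta)$. The bracket in \eqref{eq:rest} thus equals $B^n_{j+1}-B^n_j$, where $B^n$ is the quadratic expression in $v$ with symbol $\beta\e^{\iu n\theta_3}$. We sum by parts and use
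  \begin{equation*}
    F_n(j)-F_n(j-1)=hu_j\partial_xW_n-h\,\partial_U(UW_n)(I_{-1}v)_j+O\bigl(h^2(1+(I_{-1}v)_j^2)\bigr).
  \end{equation*}
  This produces a quadratic term with symbol $U\omega'W_x$, a cubic term with symbol $-(UW^{(3)})_Up_1(\omega_2+\omega_3)$, and a negligible error. Altogether,
  \begin{equation}\label{eq:Wdot}
    \Wcal'\simeq h\sum_{j,n}\bigl(W_t+U\omega'W_x+a_jW_U\bigr)_n(t,x_j,u_j)v_jv_{j+n}+\Tcal[Q],
  \end{equation}
  where the smooth symbol $Q$ is the symmetrization of
  \begin{equation*}
    -UW_U^{(3)}p_1\Omega-W^{(3)}T_{12},\qquad T_{ik}=p_i\omega_k+p_k\omega_i+c(\theta_i,\theta_k)+c(\theta_k,\theta_i).
  \end{equation*}

  \textit{(iii) The normal form.} The symbol $Q$ vanishes near the origin, since $W$ does. Let $\theta_1\to0$ with $\theta_2=\theta\ne0$ fixed. Then $W^{(1)}=0$, $p_1\Omega\to1-\omega'(\theta)$, and $p_2\Omega,\,p_3\Omega\to0$. By \eqref{eq:c},
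  \begin{equation*}
    T_{12}+T_{13}\to-\omega'(\theta)+\omega'(\theta)+1=1,\qquad (W^{(3)}-W^{(2)})T_{12}\to\omega(\theta)W_\theta .
  \end{equation*}
  Thus $-3Q$ tends to the left-hand side of \eqref{eq:W}. Near the graph of $u$, the symbol $Q$ therefore vanishes on the three circles $\theta_i=0$. By Proposition \ref{prp:omega}, these form the zero set of $\Omega$, and away from the origin the zeros are simple. It follows that $\Gamma=Q/(\iu U\Omega)$ is smooth.

  We have $h\Tcal[\Gamma]=O(h^{1/2})$. When it is differentiated, all terms are negligible except those where a factor $v'_{j+k}$ is replaced by $-h^{-1}u_j(Dv)_{j+k}$. Hence $(h\Tcal[\Gamma])'\simeq-\Tcal[\iu U\Omega\Gamma]=-\Tcal[Q]$. We add this to \eqref{eq:Wdot}, integrate in time, and let $h\to0$. By Proposition \ref{prp:disp} and \eqref{eq:alim}, the result is \eqref{eq:kin}.
\end{proof}

Equation \eqref{eq:W} can be solved explicitly. Define even functions on $\Sb\setminus\{0\}$ by
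\begin{equation*}
  \Lambda(\theta)=\int_0^{\abs\theta}\frac{1-\omega'(s)}{\omega(s)}\dee s,\qquad w(\theta)=\exp\int_\pi^{\abs\theta}\frac{\omega'(\pi)-\omega'(s)}{2r\,\omega(s)}\dee s,\qquad 0<\abs\theta\le\pi.
\end{equation*}
The function $w$ is smooth, also at $\pi$. The function $\Lambda$ increases from $0$ to $\Lambda(\pi)=\infty$, and
\begin{equation}\label{eq:Lam}
  1-\omega'\le C\Lambda,
\end{equation}
because $1-\omega'$ vanishes to finite order at the origin. Let $f$ be smooth and nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to one on $[1,\infty)$. For any $k=k(t,x)$, the weight
\begin{equation}\label{eq:weights}
  \abs U^{-1/(2r)}w(\theta)f\bigl(\Lambda(\theta)-\log\abs U-k\bigr)
\end{equation}
solves \eqref{eq:W}. It vanishes near $\theta=0$ wherever $\log\abs U+k>0$.

\section{Convergence through wave breaking}\label{s:conv}

\begin{dfn}
  The set $\Gcal$ consists of all $u_0\in H^1(\T)$ with the following property: Whenever $h\to0$ and $u^h(0)\in S_h$ tends to $u_0$ in $H^1$, the solutions of \eqref{eq:G} tend to the conservative solution, locally uniformly on $\R\times\T$.
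\end{dfn}

By Theorem \ref{thm:crit}, the convergence then also holds in $H^1$ at almost every time, and the energy measures converge at every time.

\begin{thm}\label{thm:main}
  For every degree $r\ge2$, the set $\Gcal$ is a dense $G_\delta$ subset of $H^1(\T)$ which contains all multipeakons.
\end{thm}

The main step is to show that no defect survives a collision.

\begin{prp}\label{prp:coll}
  Consider a limit as in Proposition \ref{prp:limit} with $\nu(0)=0$, and let $t_0\in[0,T)$. Assume that $\nu(t)=0$ for almost all $t<t_0$, that $u(t_0)$ is Lipschitz, and that $\nu(t_0)$ is a finite sum of point masses. Then $\nu(t)=0$ on some interval $(t_0,t_1)$ with $t_1>t_0$.
\end{prp}
\begin{proof}
  Translate time so that $t_0=0$. By Proposition \ref{prp:char}, $u_x\ge-K$ on some interval $[0,t_1]$, which we shorten when necessary. Put $M(t)=\nu(t)(\T)$. By \eqref{eq:nu}, $M(t)-K\int_0^tM$ is nonincreasing. Hence $M(0+)$ exists, and by Gronwall's inequality it suffices to prove that $M(0+)=0$. This is clear if there are no point masses. Otherwise the solution is also defined for small negative times. Let $z_i$ be the positions of the masses, and let $s_i=u(0,z_i)$. As $y''$ is bounded along characteristics and $u(0)$ is Lipschitz,
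  \begin{equation}\label{eq:level}
    \abs{u(t,x)-s_i}\le C(\abs t+\abs{x-z_i}).
  \end{equation}
  Let $F(s)=f(s/s_0)$, where $s_0>0$ is much smaller than $L$ and the distances between the $z_i$. We use $\phi=F(\dist(x,\{z_i\})-C_1t)$ with $C_1=2r\sup\abs u$ in \eqref{eq:nu}. Since $\abs{\nu-\gamma}\le2r\nu$, Gronwall's inequality shows that $\nu(t)$ is supported in the intervals $\abs{x-z_i}\le C_1t$.

  \textit{(i) The flux error is small.} We claim that
  \begin{equation}\label{eq:small}
    \abs u\gamma(t)\le Ct\,\nu(t)\qquad\text{for almost all }t\in(0,t_1).
  \end{equation}
  Near a point with $s_i=0$ this follows from \eqref{eq:level}. Let $s_i\ne0$, and let $\delta>0$ be small. For $-\kappa\delta<t<t_1$ we use the weight
  \begin{equation*}
    W=\chi(t,x)\abs U^{-1/(2r)}w(\theta)f\bigl(\Lambda(\theta)-\log(U/s_i)-C_2t-\delta\bigr).
  \end{equation*}
  Here the cutoff $\chi\ge0$ equals one near $\{t\ge0,\ \abs{x-z_i}\le C_1t\}$ and is supported in $\abs{x-z_i}\le C_1\abs t+\kappa\delta$. By \eqref{eq:level} we can choose first $C_2$ large and then $\kappa$ small, independently of $\delta$, such that
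  \begin{equation*}
    \log(u/s_i)+C_2t+\delta\ge\delta/2\qquad\text{and}\qquad\abs{a/u}\le C_2
  \end{equation*}
  on the support of $\chi$. By the first inequality, Proposition \ref{prp:kin} applies to $W$ after a cutoff in time and a cutoff away from the graph of $u$. The derivatives of $\chi$ do not contribute, since the part of $\mf_t$ with $\theta\ne0$ lies over the support of $\nu(t)$. By the second inequality, the terms with $f'$ have a nonpositive sum. Therefore
  \begin{equation*}
    \frac{\dee}{\dee t}\int W\dee\mf_t\le C\int W\dee\mf_t
  \end{equation*}
  in the sense of distributions. The integral vanishes for almost all $t<0$, and hence for almost all $t<t_1$. Letting $\delta\to0$, we find that $\Lambda(\theta)\le\log(u/s_i)+C_2t\le Ct$ on the part of $\mf_t$ near $z_i$ with $\theta\ne0$. Now \eqref{eq:small} follows from \eqref{eq:gamma} and \eqref{eq:Lam}.

  \textit{(ii) Confinement.} Take $\phi=F(\dist(x,\{z_i+s_it\})-C_3t^2)$ in \eqref{eq:nu}. For large $C_3$, \eqref{eq:level} and \eqref{eq:small} give $(\phi_t+u\phi_x)\nu-u\phi_x\gamma\le0$. Consequently, $\nu(t)$ is supported in the intervals
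  \begin{equation*}
    \abs{x-z_i-s_it}\le C_3t^2.
  \end{equation*}

  \textit{(iii) Return of the energy.} Fix $\varepsilon>0$, let $\tau>0$ be small, and put $\lambda=\varepsilon/\tau$. For $t\in[\tau,2\tau]$ let
  \begin{equation*}
    \phi(t,x)=\sum_ig\Bigl(\frac{x-z_i-s_it}{\tau^2}\Bigr),\qquad S_*(v)=\lambda^2\tanh(v/\lambda),
  \end{equation*}
  where $g\in C_c^\infty(\R)$, $0\le g\le1$, and $g=1$ on $[-5C_3,5C_3]$. Then $\phi=1$ near the support of $\nu$, and $\abs{\phi_t+u\phi_x}\le C/\tau$ by \eqref{eq:level}. Moreover, $vS_*-\frac12v^2S_*'\ge0$ and $S_*'\ge(\lambda-\abs v)_+$. With $S_R$ as in the proof of Proposition \ref{prp:ren} and $R\ge\lambda$, this gives
  \begin{equation*}
    S_R'(v)+\phi S_*'(v)\ge\lambda\phi-3K\qquad\text{for }v\ge-K.
  \end{equation*}
  Apply \eqref{eq:ren} on $[\tau,2\tau]$ to $S_R$ with test function $1$, and to $S_*$ with test function $\phi$. We subtract the sum from the integral of \eqref{eq:Rmu} and let $R\to\infty$. Since $\abs{S_*}\le\lambda^2$, $\abs{S_*'}\le\lambda$, and the support of $\phi(t)$ has length $O(\tau^2)$, we obtain
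  \begin{equation*}
    M(2\tau)-M(\tau)\le-\frac{\lambda-3K}{2}\int_\tau^{2\tau}M\dee t+C(\lambda^2\tau^2+\lambda\tau^3).
  \end{equation*}
  As $\tau\to0$ this becomes $0\le-\frac12\varepsilon M(0+)+C\varepsilon^2$. Since $\varepsilon$ is arbitrary, $M(0+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $u^h(0)$ tend in $H^1$ to a multipeakon, and consider any limit on $[0,T]$. Let $t_0\in[0,T]$ be maximal such that $\nu(t)=0$ for almost all $t<t_0$. By Proposition \ref{prp:uniq}, the limit is the conservative solution on $[0,t_0]$. In particular $u(t_0)$ is Lipschitz and $\nu(t_0)$ is a finite sum of point masses. Proposition \ref{prp:coll} now forces $t_0=T$. Thus every multipeakon belongs to $\Gcal$.

  Let $Q_nu_0$ be the multipeakon which interpolates $u_0$ at $n$ equidistant points and has no other peaks. The map $Q_n$ is an orthogonal projection in $H^1$, and $Q_nu_0\to u_0$ uniformly, hence also in $H^1$. So $\Gcal$ is dense.

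  For an integer $k\geq1$, let $\Gcal_k$ consist of all $u_0$ for which there is $\delta>0$ such that
  \begin{equation*}
    h<\delta\ \text{ and }\ \norm{u^h(0)-u_0}_{H^1}<\delta\qquad\text{imply}\qquad\sup_{\abs t\le k}\norm{u^h(t)-u(t)}_{L^\infty}\le\frac1k-\delta,
  \end{equation*}
  where $u$ is the conservative solution. As $u$ depends continuously on $u_0$, each $\Gcal_k$ is open. Since $\Gcal=\bigcap_k\Gcal_k$, the proof is complete.
\end{proof}

All initial data can be reached if they are discretized suitably.

\begin{thm}\label{thm:all}
  There are integers $n_*(h)$, depending only on $h$, $r$, and $L$ and tending to infinity as $h\to0$, with the following property. If $n(h)\to\infty$ and $n(h)\le n_*(h)$, then for every $u_0\in H^1(\T)$ the solutions of \eqref{eq:G} with
  \begin{equation*}
    u^h(0)=R_hQ_{n(h)}u_0
  \end{equation*}
  tend to the conservative solution, locally uniformly on $\R\times\T$ and in $L^2_{\mathrm{loc}}(\R;H^1)$.
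\end{thm}
\begin{proof}
  The closed ball of radius $n$ in the range of $Q_n$ is a compact subset of $\Gcal$. Hence there is $h_n>0$ such that, for $h\le h_n$ and $w_0$ in this ball, the solution of \eqref{eq:G} starting from $R_hw_0$ is within $1/n$ of the conservative solution starting from $w_0$, uniformly for $\abs t\le n$. Otherwise a convergent sequence of counterexamples would contradict the definition of $\Gcal$ at its limit. We may assume that $h_n$ decreases to zero. Put $n_*(h)=\max\{n:h\le h_n\}$ for $h\le h_1$. The claim follows from $Q_nu_0\to u_0$, the continuity of the conservative flow, and Theorem \ref{thm:crit}.
\end{proof}

\section{A non-conservative limit}\label{s:fail}
It remains to show that Theorem \ref{thm:main} does not extend to all data.

\begin{thm}\label{thm:fail}
  For every $r\ge2$ we have $\Gcal\ne H^1(\T)$. More precisely, there are $u_0\in H^1(\T)$, a time $T>0$, a sequence $h\to0$, and data $u^h(0)\to u_0$ in $H^1$, such that no subsequence of $u^h$ converges to the conservative solution on $[0,T]$.
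\end{thm}

We place a small packet with frequency $\pi$ next to a cusp. No other wave moves faster against the flow, so the packet only meets fluid without defect, and it draws energy from this fluid.

To follow the fluid we need a formula for $y'''$. Lift a relaxed solution to $\R$, and put $\rho=u^2\dee x+\frac12\mu$ and $k(x)=\frac12\sgn(x)\e^{-\abs x}$. Then $-P_x=k*\rho$ and $k'=\delta_0-\frac12\e^{-\abs x}$, while \eqref{eq:R} gives
\begin{equation}\label{eq:rho}
  \rho_t+(u\rho-\tfrac12u\gamma)_x=\Sigma\coloneqq(2u^2-P)u_x-2uP_x.
\end{equation}
Suppose that, for almost all $t$, we have $\nu=0$ and $u_x\ge-K$ in a neighborhood of a characteristic $y$. Then
\begin{equation}\label{eq:y3}
  y'''=B(t,y),\qquad B(t,x)=k*\Sigma-\frac12\int_\R\e^{-\abs{x-z}}\bigl((u(x)-u(z))\dee\rho(z)+\tfrac12u(z)\dee\gamma(z)\bigr).
\end{equation}
Indeed, test \eqref{eq:rho} with $k^\delta(y(t)-z)$. Apart from terms converging to $B$, this gives the integral of $(u(y)-u(z))\dee\rho(z)$ against the mollifier. As $u_x\ge-K$, this integral is at least $-o(1)$ for a kernel on one side, and at most $o(1)$ for a kernel on the other. Both kernels give the same limit in the remaining terms, which proves \eqref{eq:y3}.

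\begin{proof}[Proof of Theorem \ref{thm:fail}]
  \textit{(i) The data.} Let $u_0\ge0$ be even, smooth on $\T\setminus\{0\}$, and equal to $(3\abs x/2)^{2/3}$ for $\abs x\le\ell$. Integration by parts gives
  \begin{equation*}
    B(0,0)=\int_0^\infty\e^{-z}\bigl(\tfrac13u_0^3+\tfrac12u_0u_{0,x}^2+u_0(P+P_x)\bigr)\dee z,
  \end{equation*}
  which is positive since $\abs{P_x}\le P$. We choose $\ell$ and $\norm{u_0}_{H^1}$ so small that $B(0,0)=\frac12(1-\alpha^2)$ with $\alpha\in(0,1)$. We say that a characteristic has the label $\eta>0$ if $y(0)=-\eta^3/12\geq-\ell$. At this point,
  \begin{equation}\label{eq:label}
    u_0=\eta^2/4,\qquad u_{0,x}=-2/\eta,\qquad -P_x=-\eta/2+O(\eta^3).
  \end{equation}

  The polynomial $H(\zeta)=2r(\zeta^2-\alpha^2)-\zeta^2(1+\zeta)$ satisfies $H(\alpha)<0$ and $H(2)>6r-12\ge0$. So it changes sign from negative to positive at some $\zeta_*\in(\alpha,2)$. At this root, $(\zeta+\alpha^2)/(\zeta^2-\alpha^2)=2r/\zeta_*-1>r-1$. We can thus fix $\alpha<\zeta_-<\zeta_+$ and $c_1>0$ with
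  \begin{equation}\label{eq:zeta}
    H(\zeta_-)<0<H(\zeta_+),\qquad\frac{\zeta+\alpha^2}{r(\zeta^2-\alpha^2)}\ge1-\frac1r+2c_1\quad\text{on }[\zeta_-,\zeta_+].
  \end{equation}
  The \emph{wedge} is the set of points $x=-(\zeta^3+\alpha^2)t^3/12$ with $\zeta\in[\zeta_-,\zeta_+]$.

  We choose $\varepsilon>0$ small and then $T>0$ small. Let $\bar u$ be the conservative solution, and let $t_0\in(0,T/2)$ be a time at which its defect vanishes. For $\xi$ near the origin, let $s^h_\xi\in S_h$ have mean zero, and let its derivative have the coefficients
  \begin{equation*}
    (-1)^j(\varepsilon t_0)^{1/2}h^{-1/4}g\bigl(h^{-1/2}(x_j-\xi)\bigr),\qquad -L/2<x_j\le L/2,
  \end{equation*}
  minus their mean. Here $g\in C_c^\infty(\R)$ and $\int g^2=1$. Let $u^h_\xi$ solve \eqref{eq:G} with $u^h_\xi(t_0)=R_h\bar u(t_0)+s^h_\xi$, and define the ray $X^h_\xi$ by
  \begin{equation}\label{eq:ray}
    X'=-(2r-1)u^h_\xi(t,X),\qquad X(t_0)=\xi.
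  \end{equation}

  \textit{(ii) Shooting.} For fixed $h$ the ray depends continuously on $\xi$. Consider the set of $\xi$ for which it gets strictly to the left of the wedge by time $T$, having until then stayed strictly to the left of the right edge. Consider also the set with left and right exchanged. These sets are open, disjoint, and nonempty, so some $\xi_h$ belongs to neither.

  Pass to a limit along $\xi=\xi_h$. We obtain a relaxed solution on $[t_0,T]$ and a curve $X$ with $X'=-(2r-1)u(t,X)$, and
  \begin{equation*}
    \mf^{\mathrm{in}}=\bar u_x^2(t_0)\dee x\otimes\delta_0+\varepsilon t_0\,\delta_{X(t_0)}\otimes\delta_\pi .
  \end{equation*}
  The curve lies in the wedge on an interval $[t_0,t_1]$. Either $t_1=T$, or it touches both edges in this interval. We extend the solution to $[0,t_0)$ by $\bar u$, and write $X=-(\zeta(t)^3+\alpha^2)t^3/12$.

  \textit{(iii) The fluid in front of the ray.} We make three observations. First, conservation of energy gives
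  \begin{equation*}
    \norm{u(t)-u_0}_{H^1}^2+\nu(t)(\T)\le2(u_0-u(t),u_0)_{H^1}+\varepsilon t_0.
  \end{equation*}
  Since $\norm{u(t)-u_0}\le Ct$, the right-hand side is uniformly small for small $T$. Hence $\abs{B(t,x)-B(0,0)}\le\varepsilon$ for $\abs x\le CT$. Let $t\ge t_0$, and let $y$ be a characteristic in this region, with label $\eta$, to which \eqref{eq:y3} applies on $(0,t_0)$ and on $(t_0,t)$. The jump of $y''$ at $t_0$ is $O(\varepsilon t_0)$. By \eqref{eq:label}, $y''(s)=-\frac12\eta+\frac12(1-\alpha^2)s+O(\eta^3+\varepsilon t)$ for $s\le t$, and so
  \begin{equation}\label{eq:traj}
    y(t)=-\tfrac1{12}\bigl((\eta-t)^3+\alpha^2t^3\bigr)+O(\eta^3t^2+\varepsilon t^3).
  \end{equation}
  If $y(t)$ equals $X(t)$, or is sufficiently close to it, we conclude that
  \begin{equation}\label{eq:front}
    \eta=(1+\zeta+O(\varepsilon))t,\qquad u=\tfrac14(\zeta^2-\alpha^2+O(\varepsilon))t^2,\qquad P_x=\tfrac12(\zeta+\alpha^2+O(\varepsilon))t
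  \end{equation}
  at $(t,y(t)-)$. The constants do not depend on $t_0$.

  Second, suppose that a characteristic $y$ has label at least $(1+\alpha/2)t$, and let $y_*$ have the label $\eta_*=(1+\alpha/4)t$. Between points with labels at least $\eta_*$, the difference quotients of $u_0$ are at least $-2/\eta_*$. By \eqref{eq:ric} they stay above $-C/t$ until time $t$. Hence $y_*-y\ge t^3/C$ on $[0,t]$. As in Proposition \ref{prp:char}, we also get $u_x\ge-C/t$ between $Y(s)=-\ell+2rs\sup\abs u$ and $y_*(s)$ for $s\le t$.

  Third, suppose that, for all $t$ in an interval $[t_0,t']$,
  \begin{equation}\label{eq:boot}
    u(t,X(t))>0,\text{ and a characteristic through $(t,X(t))$ has label at least $(1+\alpha/2)t$}.
  \end{equation}
  By the second observation, $u_x\ge-K$ between $Y$ and $X$, and also near $X$, where $K$ depends on $t_0$. Just to the left of $X$ we have $u>0$, and therefore
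  \begin{equation*}
    (X'-u)\nu+u\gamma\le(2r-1)(u(t,x)-u(t,X))\nu\le CK(X-x)\nu.
  \end{equation*}
  Thus \eqref{eq:nu} with $\phi=(X-x)_+^2(x-Y)_+^2$ and Gronwall's inequality give $\nu=0$ on $Y<x<X$. Characteristics can cross $X$ only from left to right. So \eqref{eq:y3} applies until they reach $X$, and \eqref{eq:front} holds on $[t_0,t']$.

  A continuation argument now gives \eqref{eq:boot} and \eqref{eq:front} on all of $[t_0,t_1]$. Indeed, by \eqref{eq:traj}, a characteristic with label $(1+\alpha)t_0$ lies to the right of the wedge at time $t_0$. So some characteristic through $X(t_0)$ has at least this label, and \eqref{eq:front} holds at $t_0$. Whenever \eqref{eq:front} holds, we have $\eta\ge(1+\alpha)t$ and $u(t,X)\ge t^2/C$. These two inequalities are preserved under limits in $t$. They imply \eqref{eq:boot} for slightly later times, since a characteristic with label $(1+3\alpha/4)t$ lies strictly to the right of $X(t)$.

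  Inserting \eqref{eq:front} in $X'=-(2r-1)u$ yields $t\zeta^2\zeta'=H(\zeta)+O(\varepsilon)$. By \eqref{eq:zeta}, the curve leaves the wedge as soon as it touches an edge. It cannot touch both edges in $[t_0,t_1]$, and hence $t_1=T$.

  \textit{(iv) Growth of the packet.} Let $E(t)=\mu(t)(\{X(t)\})$. Test \eqref{eq:Rmu} with $\chi(t)\delta\,\phi((x-X(t))/\delta)$, where $\phi\in C_c^\infty$ and $\phi'(0)=1$, and let $\delta\to0$. For almost all $t$, we find that the integral of $2r-1+\omega'$ with respect to $\mf_t$ over $\{X(t)\}\times\Sb$ is zero. By Proposition \ref{prp:omega}, $E(t)=\mf_t(\{(X(t),\pi)\})$.

  Next, multiply the weight \eqref{eq:weights} by a test function supported near the ray, and let $k\to\infty$ in \eqref{eq:kin}. By dominated convergence, the measure $\varpi=u^{-1/(2r)}\mf_t|_{\theta=\pi}$ satisfies
  \begin{equation*}
    \varpi_t-(2r-1)(u\varpi)_x=-\frac{a}{2ru}\varpi
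  \end{equation*}
  near the ray, with initial value given by $\mf^{\mathrm{in}}$. We test this with $\chi(t)\phi((x-X(t))/\delta)$, where now $\chi\ge0$, $\phi(0)=1$, and $\phi$ is nonincreasing in $\abs x$. Since $u_x\ge-K$, the terms with $\phi'$ are bounded from below by $-CK\varpi(\{0<\abs{x-X}<C\delta\})$, which tends to zero. So $Z=u(t,X)^{-1/(2r)}E$ satisfies
  \begin{equation*}
    Z'\ge-\frac{a}{2ru}Z,\qquad Z(t_0+)\ge u(t_0,X(t_0))^{-1/(2r)}\varepsilon t_0.
  \end{equation*}
  By \eqref{eq:front}, the function $z=t^{1/r-1}Z$ is comparable to $E/t$. From \eqref{eq:a}, \eqref{eq:zeta}, and \eqref{eq:front} we get
  \begin{equation*}
    tz'\ge z(c_1-Cz),\qquad z(t_0+)\ge\varepsilon/C.
  \end{equation*}
  Therefore $E(t)\ge c_2t$ for almost all $t\in(t_0,T)$, where $c_2>0$ is independent of $t_0$.

  \textit{(v) Conclusion.} For each $t_0$ as above we can now select $h<t_0$ such that $u^h=u^h_{\xi_h}$ satisfies
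  \begin{equation*}
    \norm{u^h(t_0)-\bar u(t_0)}_{H^1}^2\le2\varepsilon t_0,\qquad\int_{t_0}^T\langle2-2\cos\theta\rangle^h\dee t\ge c_2T^2.
  \end{equation*}
  Translate these solutions so that they start at time zero, and let $t_0\to0$. The profiles $\bar u(t_0)$ tend weakly to $u_0$ and have the same $H^1$-norm, so the discrete data tend to $u_0$ in $H^1$. On the other hand, condition (iii) of Theorem \ref{thm:crit} fails along every subsequence.
\end{proof}

\begin{rem}
  Our results concern the semidiscrete method on uniform meshes. The proofs use compactness, so they give neither a rate of convergence nor a value of $n_*(h)$. The discrete data in Theorem \ref{thm:fail} are specially chosen, and we do not know whether the choice $u^h(0)=R_hu_0$ can fail. Nor do we decide which of the smooth data that develop traveling cusps, as in \cite{KimKwo2026}, belong to $\Gcal$. For such data, convergence is obtained here with the discretization of Theorem \ref{thm:all}.
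\end{rem}

\end{document}
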